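# A short proof of the combination theorem for the twist conjecture for Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Mangioni and Sartori proved that an Artin system with connected defining graph satisfies the strong twist conjecture, provided its 1-chunks do and its cliques have the vertex ribbon property. Their proof uses JSJ decompositions and deformation spaces. We replace both by one minimality argument in the Bass–Serre tree of a single amalgam. The argument also shows that connectedness is unnecessary.

## 1. Introduction

### Definitions

We use the definitions of [JMS1] and write ${}^gx=gxg^{-1}$.

A finite subset $S$ of a group $A$ is an *Artin generating set* if $A$ is presented by the generators $S$ and one relation $sts\cdots=tst\cdots$, with $m_{st}\ge 2$ letters on each side, for each edge $\{s,t\}$ of a labelled simplicial graph $\Gamma_S$ on $S$. For non-edges put $m_{st}=\infty$. The set $S$ determines $\Gamma_S$, because $m_{st}$ is the order of $st$ in the Coxeter quotient.

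We identify $X\subseteq S$ with the subgraph it induces, and put $A_X=\langle X\rangle$. A *block*, or *1-chunk*, is a maximal connected induced subgraph with no separating vertex. The set $R_S$ of *reflections* consists of all conjugates of elements of $S$.

Let $J\subseteq S$ be indecomposable of spherical type, with Garside element $\Delta_J$. Let $J^\perp$ be the set of elements of $S\setminus J$ that commute with $J$. Suppose $S\setminus(J\cup J^\perp)=B\sqcup B^*$, where both parts are non-empty and no edge joins them. Replacing $B$ by ${}^{\Delta_J}B$ is an *elementary twist*. We write $S\sim U$ if $U$ is obtained from $S$ by elementary twists and conjugations. The pair $(A,S)$ satisfies the *strong twist conjecture* if $S\sim U$ for every Artin generating set $U$ of $A$ with $R_U=R_S$.

A *basic ribbon* at $y\in S$ is an element $\Delta_J^{\pm1}$, where either

- $J=\{t\}$ with $t=y$ or $m_{ty}=2$, so that $\Delta_J=t$; or
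- $J=\{y,t\}$ with $3\le m_{ty}<\infty$, so that $\Delta_J=yty\cdots$ with $m_{ty}$ letters.

In both cases $y\in J\cup J^\perp$. A *ribbon from $y_0$ to $y_n$* is a product $g_n\cdots g_1$, where $g_i$ is a basic ribbon at $y_{i-1}$ and $y_i={}^{g_i}y_{i-1}\in S$. The pair $(A,S)$ has the *vertex ribbon property* if, for all $x,y\in S$, every $g\in A$ with ${}^gy=x$ is a ribbon from $y$ to $x$.

### The theorem

**Theorem A** ([JMS1, Theorem D]). *Let $S$ be an Artin generating set of $A$ with $\Gamma_S$ connected. Suppose that*

1. *$(A_X,X)$ satisfies the strong twist conjecture for every block $X\subseteq S$;*
2. *$(A_Y,Y)$ has the vertex ribbon property for every clique $Y\subseteq S$.*

*Then $(A,S)$ satisfies the strong twist conjecture.*

**Previous work.** Twists and the weak form of the conjecture are due to Brady, McCammond, Mühlherr and Neumann [BMMN]. For Coxeter groups, the twist conjecture was proved for chordal graphs by Ratcliffe and Tschantz [RT], and in general by Fioravanti [Fi]. Paris and Soroko [PS] recently added type $D_5$ to the blocks to which Theorem A applies.

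The only proof of Theorem A that I know of is the original one. It first uses the JSJ theory of [JMS2] to show that $R_S$ determines the block subgroups up to conjugacy. Forester's theorem [Fo] then puts the block trees of $S$ and $U$ in one deformation space. This space is shown to be non-ascending, so results of Guirardel and Levitt [GL] join the two trees through surviving trees. A generating set is carried along each collapse and expansion. This yields a splitting visible in both generating sets, to which induction applies.

**What is new.** Proposition 3 produces the common splitting directly, by minimising a finite subtree of one fixed tree. It needs none of the steps just listed, not even the invariance of block subgroups. Section 6 recovers the ribbon-free results of [JMS1] and removes the connectedness hypothesis.

The minimisation is a folding argument in the tradition of Stallings [St] and Bestvina–Feighn [BF]. Sorting generators by the vertices they fix is an idea of Mihalik and Tschantz [MT]. Sections 4 and 5 are shortened versions of the corresponding steps of [JMS1], proved here in full; for the induction compare also [RT]. No result of [JMS1] or [JMS2] is used.

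### Facts used

All four facts are also used in the original proof.

**(F1)** [vdL] Each $X\subseteq S$ is an Artin generating set of $A_X$, and its graph is the induced subgraph.

**(F2)** [BS] Conjugation by $\Delta_J$ permutes $J$.

**(F3)** [Se, I.4 and I.6] An amalgam $A_1*_DA_2$ acts without inversions on a tree whose vertices are the cosets $gA_i$ and whose edges are the cosets $gD$. Each vertex stabiliser is transitive on the incident edges. In any action on a tree without inversions, an element either fixes a non-empty subtree or translates along a unique axis. If $a$, $b$ and $ab$ each fix a vertex, then $a$ and $b$ fix a common vertex.

**(F4)** [BP, Theorem 1.1] If $Y,D\subseteq S$ and ${}^gA_Y\subseteq A_D$, then ${}^gA_Y={}^hA_Z$ for some $h\in A_D$ and $Z\subseteq D$. We use this only in Lemma 6.

Finally, the homomorphism $A\to\mathbb Z$ sending $S$ to $1$ sends every reflection to $1$. So each $r\in R_S$ has infinite order, and

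$$\langle r\rangle\cap R_S=\{r\}.\tag{1}$$

## 2. Twists and slides

For $B\subseteq S$, let $\partial B$ be the set of vertices outside $B$ that have a neighbour in $B$. Put $C=S\setminus B$. A *move* on $S$ is a pair $(B,g)$ with

$$g\in A_C\qquad\text{and}\qquad{}^g(\partial B)\subseteq C.$$

Its *result* is $S'=C\cup{}^gB$.

**Lemma 1.** *The result $S'$ is an Artin generating set with $R_{S'}=R_S$. Its graph is obtained by keeping the edges inside $C$ and replacing each edge $\{b,x\}$ with $b\in B$ by $\{{}^gb,{}^gx\}$, with the same label. In particular $\partial({}^gB)={}^g(\partial B)$, and every clique of $S'$ is conjugate to a clique of $S$.*

*Proof.* Since $g$ is a word in $C$, replacing each $b\in B$ by ${}^gb$ is an invertible change of generators. After conjugation by $g$, the relation of an edge $\{b,x\}$ becomes the same relation between ${}^gb$ and ${}^gx$. If $x\in\partial B$, then by (F1) the relations inside $C$ allow us to replace the word ${}^gx$ by a letter of $C$. This gives the stated presentation.

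A clique of $S'$ lies in $C$ or in ${}^g(B\cup\partial B)$. It is therefore conjugate to a subset of $S$, and that subset is a clique by (F1). ∎

We need two kinds of move.

- A *twist* has $g=\Delta_J^{\pm1}$, where $J\subseteq C$ is indecomposable spherical and $\partial B\subseteq J\cup J^\perp$.
- A *slide* has $|\partial B|\le1$.

By Lemma 1 and (F2), each is undone by the move $({}^gB,g^{-1})$, which is of the same kind.

Twists and conjugations generate exactly the relation $\sim$. Indeed, elementary twists are twists. Conversely, given a twist, delete $J^\perp$ from $B$, which does not change the result, and put $B^*=S\setminus(B\cup J\cup J^\perp)$. If $B$ or $B^*$ is empty, the result is conjugate to $S$ by (F2). Otherwise $(B,\Delta_J)$ is elementary, and the result of $(B,\Delta_J^{-1})$ is conjugate to that of the elementary twist $(B^*,\Delta_J)$.

Write $\approx$ for the equivalence relation generated by twists, slides and conjugations. We will prove $S\approx U$ from hypothesis 1, and then remove the slides using hypothesis 2.

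## 3. Finding a common splitting

**Lemma 2.**

(a) *Let $A$ act on a tree without inversions. If two adjacent elements $a,b$ of an Artin generating set each fix a vertex, then they fix a common vertex.*

(b) *If $S,U$ are Artin generating sets of $A$ with $R_S=R_U$, and $\Gamma_S$ is connected, then $\Gamma_U$ is connected.*

*Proof.* (a) By (F3) it suffices to show that $ab$ fixes a vertex. Suppose not. With $m=m_{ab}$, the element $(ab)^m=(ba)^m$ then translates along an axis, and it commutes with $a$ and $b$. So $a$ and $b$ preserve this axis and its orientation. Each has a fixed vertex, so each fixes the axis pointwise. Then so does $ab$, a contradiction.

(b) Otherwise $A$ is a non-trivial free product in which each element of $U$ lies in a factor. In its tree, every reflection fixes exactly one vertex. By (a), all elements of $S$ fix the same vertex. Hence $A$ is conjugate into a factor, which is absurd. ∎

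Write $S=S_1\vee_rS_2$ if $S=S_1\cup S_2$, $S_1\cap S_2=\{r\}$, and no edge joins $S_1\setminus\{r\}$ to $S_2\setminus\{r\}$. Comparing presentations gives $A=A_{S_1}*_{\langle r\rangle}A_{S_2}$. Conversely, if $X_i\ni r$ is any Artin generating set of $A_{S_i}$ for $i=1,2$, then $X_1\vee_rX_2$ is an Artin generating set of $A$.

**Proposition 3.** *Let $S=S_1\vee_rS_2$ be connected, with $S_1,S_2\neq\{r\}$, and put $A_i=A_{S_i}$. Let $U$ be an Artin generating set with $R_U=R_S$. Then $U\approx U_1\vee_rU_2$ for some Artin generating sets $U_i$ of $A_i$.*

*Proof.* Let $T$ be the tree of $A_1*_{\langle r\rangle}A_2$. Every reflection fixes a vertex of $T$. By (1), each edge $e$ is fixed by exactly one reflection $r_e$, and its stabiliser is $\langle r_e\rangle$.

Consider pairs $(V,K)$ in which $V\approx U$ and $K\subseteq T$ is a finite subtree containing a fixed vertex of each element of $V$. **Choose a pair for which $K$ has the fewest edges.** For a vertex $p$ of $K$, let $H_p$ be the subgroup generated by the elements of $V$ that fix $p$.

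**Step 1. For every edge $e=[p,q]$ of $K$ we have $r_e\in V$.**

Deleting the interior of $e$ cuts $T$ into subtrees $T^-\ni p$ and $T^+\ni q$. Put

$$K^\pm=K\cap T^\pm,\qquad V^\pm=\{v\in V:\operatorname{Fix}(v)\subseteq T^\pm\}.$$

Fixed sets are subtrees, so an element of $V$ outside $V^-\cup V^+$ fixes $e$ and equals $r_e$.

If $V^+$ were empty, $(V,K^-)$ would be a smaller pair. So $V^+\neq\emptyset$, and likewise $V^-\ne\emptyset$. By Lemma 2(a), no edge of $\Gamma_V$ joins $V^-$ to $V^+$. By Lemma 2(b), $\Gamma_V$ is connected. Hence $r_e\in V$, and $\partial V^+=\{r_e\}$.

**Step 2. No element of $H_p$ carries an edge of $K$ at $p$ to a different edge of $K$.**

Suppose $g\in H_p$ carries $e=[p,q]$ to $e'\neq e$, both in $K$. Use the notation of Step 1 for $e$. The elements of $V$ that fix $p$ lie outside $V^+$. They generate a group containing $g$, and by Step 1 they include $r_{e'}={}^gr_e$. So $(V^+,g)$ is a slide. Let $V'$ be its result, and put

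$$K'=K^-\cup gK^+.$$

Both pieces contain the endpoint $gq$ of $e'$, so $K'$ is a subtree. Each element of $V\setminus V^+$ fixes a vertex of $K^-$, and each element of ${}^g(V^+)$ fixes a vertex of $gK^+$. Thus $(V',K')$ is a pair with fewer edges, a contradiction.

**Step 3. For every vertex $p$ of $K$ we have $\operatorname{Stab}(p)=H_p$.**

Let $g$ fix $p$. The groups $H_q$ generate $A$, and $K$ is connected. Allowing trivial factors, we can therefore write

$$g=g_0g_1\cdots g_n,\qquad g_i\in H_{p_i},$$

where $p=p_0,p_1,\dots,p_n=p$ is an edge path in $K$. Take $n$ least, and suppose $n>0$.

Put $x_i=g_0\cdots g_i\,p_i$. The element $g_0\cdots g_i$ carries $p_i,p_{i+1}$ to $x_i,x_{i+1}$. So $x_0,\dots,x_n$ is an edge path in $T$ from $p$ to $gp=p$. It must backtrack: $x_{i-1}=x_{i+1}$ for some $0<i<n$. This says that $p_{i-1}=g_ip_{i+1}$.

Step 2 now forces $p_{i-1}=p_{i+1}$, so $g_i$ fixes the edge $e=[p_{i-1},p_i]$. By Step 1, $g_i\in\langle r_e\rangle\le H_{p_{i-1}}$. We may then treat $g_{i-1}g_ig_{i+1}\in H_{p_{i-1}}$ as a single factor, which reduces $n$ by $2$. This contradiction shows that $n=0$, so $g\in H_p$.

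**Conclusion.** The group $\operatorname{Stab}(p)$ is transitive on the edges of $T$ at $p$. By Steps 2 and 3, each vertex of $K$ therefore lies on at most one edge of $K$. Also $K$ is not a point, since $V$ generates $A$ and $A_1,A_2\ne A$. So $K$ is a single edge.

After conjugating $V$, we may assume that the ends of $K$ have stabilisers $A_1$ and $A_2$. Put $U_i=V\cap A_i$. Then $V=U_1\vee_rU_2$ by Step 1, and $U_i$ is an Artin generating set of $A_i$ by Step 3 and (F1). ∎

## 4. The induction

**Lemma 4.** *Let $X\vee_rY$ be an Artin generating set of $A$. If $X\approx X'$ in $A_X$ and $r\in X'$, then $X\vee_rY\approx X'\vee_rY$.*

*Proof.* Let $V$ be an Artin generating set of $A_X$, and let $h\in A_X$ satisfy $v={}^hr\in V$. Conjugating the amalgam by $h$ gives $A=A_X*_{\langle v\rangle}{}^hA_Y$. So $V\vee_v{}^hY$ is an Artin generating set of $A$.

Let $(B,g)$ be a twist or slide on $V$, with result $V'$. On $V\vee_v{}^hY$ perform

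$$(B,g)\ \text{ if }v\notin B,\qquad (B\cup{}^hY,\,g)\ \text{ if }v\in B.$$

The boundary of the moving set is still $\partial B$, so this is a move of the same kind. Its result is $V'\cup{}^{h'}Y$, where $h'$ is $h$ or $gh$ respectively, and ${}^{h'}r\in V'$. A conjugation of $V$ by $g\in A_X$ also extends, with $h'=gh$.

Start from $V=X$ and $h=1$, and follow a chain from $X$ to $X'$. We obtain $X\cup Y\approx X'\cup{}^hY$ for some $h\in A_X$ with ${}^hr\in X'$. Since $r\in X'$, the pair $({}^h(Y\setminus\{r\}),h^{-1})$ is a slide on this set. Its result is $X'\cup Y$. ∎

**Theorem B.** *Suppose $\Gamma_S$ is connected and every block of $S$ satisfies the strong twist conjecture. Then $S\approx U$ for every Artin generating set $U$ with $R_U=R_S$.*

*Proof.* We use induction on $|S|$. If there is no separating vertex, then $S$ is a block and the hypothesis applies.

Otherwise $S=S_1\vee_rS_2$ with $S_1,S_2\ne\{r\}$. Each $S_i$ is connected, and its blocks are blocks of $S$. By Proposition 3 we may assume $U=U_1\vee_rU_2$, where $S_i$ and $U_i$ generate the same group $A_i$.

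Fixing $S_1$ and sending all of $S_2$ to $r$ defines a retraction $A\to A_1$. It maps $R_S$ into $R_{S_1}$, the reflection set of $(A_1,S_1)$. Hence $R_{S_1}=R_S\cap A_1$. The same argument applies to $S_2$, $U_1$ and $U_2$, so $R_{S_i}=R_{U_i}$.

By induction $S_i\approx U_i$ in $A_i$. Two applications of Lemma 4 give

$$S_1\vee_rS_2\ \approx\ U_1\vee_rS_2\ \approx\ U_1\vee_rU_2.\qquad∎$$

## 5. Removing the slides

**Lemma 5.** *Let $(B,g)$ be a slide on $S$, and put $C=S\setminus B$. Suppose that $\partial B=\emptyset$, or that $\partial B=\{y\}$ and $g$ is a ribbon of $(A_C,C)$ starting at $y$. Then the slide is a composition of twists.*

*Proof.* In the first case, write $g=g_n\cdots g_1$ with $g_i\in C^{\pm1}$. In the second, write $g=g_n\cdots g_1$ as in the definition of a ribbon, with $y_0=y$. Conjugate $B$ successively by $g_1,\dots,g_n$. Each $g_i$ has the form $\Delta_J^{\pm1}$ with $J\subseteq C$. By Lemma 1, the boundary of the moving set before step $i$ is $\emptyset$ or $\{y_{i-1}\}$, so it lies in $J\cup J^\perp$. Each step is therefore a twist. ∎

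The next statement is [JMS1, Theorem G].

**Lemma 6.** *If every clique of $S$ has the vertex ribbon property, then so does $S$.*

*Proof.* We use induction on $|S|$. We may assume that $S$ has distinct non-adjacent vertices $a,b$. Put $P=S\setminus\{a\}$, $Q=S\setminus\{b\}$ and $D=P\cap Q$. By (F1), $A=A_P*_{A_D}A_Q$. We work in the tree of this amalgam.

Fix $x\in S$, and let $N=\{g\in A:g^{-1}xg\in S\}$. Call $g\in N$ *good* if it is a ribbon from $g^{-1}xg$ to $x$. We must show that every $g\in N$ is good. For $Z\in\{P,Q\}$, say that $g$ *sits at* the vertex $gA_Z$ if $g^{-1}xg\in Z$. Every $g\in N$ sits at a vertex of the subtree $\operatorname{Fix}(x)$.

Suppose $g$ and $h$ sit at the same vertex $gA_Z=hA_Z$. Then $g^{-1}h\in A_Z$ conjugates $h^{-1}xh\in Z$ to $g^{-1}xg\in Z$, so by induction it is a ribbon between them. Hence if $g$ is good, so is $h=g\cdot g^{-1}h$.

Suppose $x$ fixes an edge $gA_D$, so that $g^{-1}xg\in A_D$. By (F4) and (1), this reflection is conjugate within $A_D$ to an element of $D$. So some representative of the coset $gA_D$ sits at both ends of the edge.

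Since $1$ is good and $\operatorname{Fix}(x)$ is connected, every element of $N$ is good. ∎

**Proof of Theorem A.** Let $U$ be an Artin generating set with $R_U=R_S$. Theorem B gives a chain of twists, slides and conjugations from $S$ to $U$. Let $V$ be any set in this chain. By Lemma 1, every clique of $V$ is conjugate to a clique of $S$, and so has the vertex ribbon property. By Lemma 6, every subset $C\subseteq V$ has that property. By Lemma 5, every slide in the chain is then a composition of twists. Hence $S\sim U$. ∎

## 6. Two complements

### Without the ribbon hypothesis

A slide $(B,g)$ with $\partial B=\{y\}$ and ${}^gy=y$ is a *Dehn twist*. By Lemma 1 it does not change the labelled graph, so it is induced by an automorphism of $A$.

**Corollary 7** ([JMS1, Theorem F and Section 3]). *Under the hypotheses of Theorem B, $S$ and $U$ are related by elementary twists, Dehn twists and conjugations. In particular, the weak twist conjecture holds: $S\sim U'$ for some $U'$ with $\Gamma_{U'}\cong\Gamma_U$.*

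*Proof.* In a connected graph, slides with empty boundary are trivial. So let $(B,g)$ be a slide with $\partial B=\{y\}$, let $C$ be the complement of $B$, and put $x={}^gy$.

Define a homomorphism $A_C\to\mathbb Z$ by sending to $1$ the generators joined to $y$ by a path of odd-labelled edges in $C$, and the others to $0$. It takes the same value on $x$ and $y$, so such a path joins $y$ to $x$. The Garside elements of its edges multiply to a ribbon $k\in A_C$ from $y$ to $x$. Now $(B,g)$ is the slide $(B,k)$ followed by the Dehn twist $({}^kB,gk^{-1})$, and $(B,k)$ is a composition of twists by Lemma 5.

This and Theorem B give the first assertion. The second follows because automorphisms of $A$ preserve $\sim$. ∎

### Without connectedness

**Corollary 8.** *Theorems A and B also hold when $\Gamma_S$ is disconnected.*

*Proof.* Section 5 does not use connectedness, so it suffices to add one case to the induction in Theorem B. Let $S=S_1\sqcup S_2$, with both parts non-empty and no edge between them. Then $A=A_1*A_2$, where $A_i=A_{S_i}$.

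Choose a minimal pair $(V,K)$ in the tree of this free product, as in Proposition 3. Edge stabilisers are trivial, so in place of Step 1, Lemma 2(a) gives $\partial V^+=\emptyset$. Hence $(V^+,g)$ in Step 2 is still a slide. In Step 3, the element $g_i$ that fixes an edge is trivial, so it still lies in $H_{p_{i-1}}$. As before $K$ is an edge, and $U\approx U_1\sqcup U_2$ with $\langle U_i\rangle=A_i$.

The retraction $A\to A_i$ that kills the other factor gives $R_{S_i}=R_S\cap A_i=R_{U_i}$. So $S_i\approx U_i$ by induction. A twist or slide in one factor is a twist or slide on the whole generating set. Conjugating the generators of one factor by an element $g$ of that factor amounts to conjugating everything by $g$ and then sliding the other generators back by $g^{-1}$. Hence $S\approx U$. ∎
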